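\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb Z}
\def\wh{\widehat}
\def\g{\gamma}
\def\<{\langle}
\def\>{\rangle}
\def\Hom{\mathrm{Hom}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Profinite isomorphisms and polycyclic splittings]{Profinite isomorphisms and splittings over polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each positive integer $d$ we construct finitely presented, residually finite groups $M\hookrightarrow P$ such that the inclusion induces an isomorphism $\wh M\cong\wh P$, every isometric action of $M$ on a complete CAT$(0)$ space of dimension at most $d$ has a fixed point, and $P$ splits over a polycyclic group $\Z^2\rtimes\Z$. The edge group cannot be made smaller: if one member of a Grothendieck pair splits over a finitely generated virtually nilpotent group, then neither member has property FA. Nevertheless, the existence of a splitting over $\Z$ is not a profinite invariant of finitely generated, residually finite groups.
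\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a group say little about whether it can act without a fixed point. They do not detect property (T), by a theorem of Aka \cite{aka}, or Serre's property FA, by a theorem of Cheetham-West, Lubotzky, Reid and Spitler \cite{CLRS}. Bridson \cite{B} showed that the failure persists for \emph{Grothendieck pairs}, i.e.\ inclusions of finitely generated, residually finite groups that induce isomorphisms of profinite completions: one group of the pair can split while the other fixes a point in every semisimple action on a complete CAT$(0)$ space of a prescribed dimension. Fournier-Facio \cite{FF} has since added further fixed-point properties to the list.

The splittings in \cite{CLRS} and \cite{B} have large edge groups, which contain non-abelian free groups. The splittings that govern the structure of a finitely presented group lie at the other extreme. Their edge groups are \emph{slender}, meaning that all of their subgroups are finitely generated, and they are described by the JSJ decomposition \cite{DS}. Here one might expect finite quotients to do better, particularly as Wilton and Zalesskii \cite{WZ} proved that they detect the JSJ decompositions of closed orientable aspherical $3$-manifolds. We shall see that a splitting over a slender group can leave no trace at all.

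\begin{thmA}\label{A}
For every integer $d\ge1$ there is a chain of pairwise non-isomorphic, finitely presented, residually finite groups
$M\hookrightarrow P_1\hookrightarrow P_2\hookrightarrow\cdots$ such that:
\begin{enumerate}
\item the inclusions induce isomorphisms $\wh M\cong\wh P_1\cong\wh P_2\cong\cdots$;
\item $M$ has a fixed point whenever it acts by isometries on a complete {\rm CAT(0)} space of dimension at most $d$;
\item $P_k$ is a non-trivial amalgam $M*_CB_k$, where $C$ and $B_k$ are polycyclic groups of the form $\Z^2\rtimes\Z$.
\end{enumerate}
\end{thmA}

In particular $M$ has property FA, so the profinite completion does not even determine whether the slender JSJ decomposition is trivial. The isometries in (2) are not required to be semisimple.

A polycyclic group of Hirsch length less than $3$ is virtually abelian. The following result therefore shows that the edge group in Theorem \ref{A} is as small as it can be.

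\begin{thmA}\label{B}
Let $G_1\hookrightarrow G_2$ be a Grothendieck pair. If either group splits non-trivially over a finitely generated virtually nilpotent subgroup, then both groups map onto an infinite virtually free group. In particular, neither has property {\rm FA}.
\end{thmA}

Theorem \ref{B} does not say that the other group splits over a subgroup of the same kind, and in general it does not.

\begin{thmA}\label{C}
There is a Grothendieck pair $G_1\hookrightarrow G_2$ such that $G_1$ is finitely presented and splits non-trivially over $\Z$, while $G_2$ does not split non-trivially over any slender subgroup.
\end{thmA}

The groups $P_k$ are obtained from $M$ by repeatedly adjoining cube roots to the elements of $\Z^2<C$. We arrange for the stable letter $\g$ of $C$ to act as $-1$ on $\Z^2/3\Z^2$ and to have odd order in every finite quotient. The new roots are then forced to be powers of old elements in each finite quotient (Lemma \ref{roots}). An element that is conjugate to its square has odd order in finite quotients, but it also has square roots, and these would destroy the residual finiteness of our amalgams. We remove them by passing to a fibre product, using the methods of \cite{PT} and \cite{BG} on which \cite{B} is also based (Proposition \ref{D}). Finally, we impose the fixed-point property by Dehn filling in a virtually special hyperbolic group (Proposition \ref{fill}). This takes the place of the wreath products in \cite{B}. Dehn filling is used to construct Grothendieck pairs in \cite{FF} as well.

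These results fall short of a complete picture in two respects. We prove Theorem \ref{B} only for profinite isomorphisms that are induced by inclusions, and our method does not produce a group $M$ with property (T).

\section{Preliminaries}

\subsection{Profinite completions}

A homomorphism of finitely generated groups $G_1\to G_2$ induces an isomorphism $\wh G_1\to\wh G_2$ if and only if the restriction map $\Hom(G_2,T)\to\Hom(G_1,T)$ is bijective for every finite group $T$. Closures will always be taken in the profinite topology, and a closed subgroup is called \emph{separable}. An amalgam of two finite groups is virtually free, hence residually finite.

The \emph{fibre product} of an epimorphism $p:H\to Q$ is the subgroup $\{(x,y)\mid p(x)=p(y)\}$ of $H\times H$. Part (1) of the following statement is the 1-2-3 Theorem \cite{BBMS}. Part (2) is the criterion of Platonov and Tavgen \cite{PT}, in the form proved in \cite{BG}.

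\begin{theorem}\label{fibre}
Let $p:H\to Q$ be an epimorphism of finitely presented groups and let $D$ be its fibre product.
\begin{enumerate}
\item If $\ker p$ is finitely generated and $Q$ is of type $\mathrm F_3$, then $D$ is finitely presented.
\item If $\wh Q=1$ and $H_2(Q,\Z)=0$, then $D\hookrightarrow H\times H$ induces an isomorphism of profinite completions.
\end{enumerate}
\end{theorem}

\subsection{Small cancellation over free products}

Let $\Phi=\Phi_1*\dots*\Phi_m$. A \emph{letter} is a non-trivial element of a factor, and $|w|$ denotes the number of letters in the reduced word $w$. We shall call a finite set $R$ of cyclically reduced words \emph{sparse} if each has length greater than $48$ and the following holds: a string of letters that begins two distinct cyclic permutations $r,r'$ of words in $R^{\pm1}$ has length less than $|r|/24$.

A piece in the sense of \cite[Section V.9]{LS} exceeds such a string by at most two letters, so a sparse set satisfies the condition $C'(1/12)$. By \cite[V.9.3 and V.9.4]{LS}, the factors $\Phi_i$ therefore embed in $\Phi/\nc R$, and each non-trivial reduced word in $\nc R$ contains more than $\frac34|r|-2$ consecutive letters of some cyclic permutation $r$ of a word in $R^{\pm1}$.

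The residual finiteness in the next lemma is known (see Einstein and Ng \cite{EN}). We include a proof because we need the supplementary assertions.

\begin{lemma}\label{sc}
Suppose that the $\Phi_i$ are finitely generated and residually finite, and that $R$ is sparse. Then $G=\Phi/\nc R$ is residually finite, $\Phi_1$ is separable in $G$, and $G$ induces the full profinite topology on $\Phi_1$.
\end{lemma}

\begin{proof}
Fix $g\in G$ and a shortest word $w$ representing it. Choose finite quotients $\Phi_i\to\overline\Phi_i$ under which the letters of $w$ and of the words in $R^{\pm1}$ remain non-trivial, with distinct letters remaining distinct. These quotients can be taken as fine as we please. The image $\overline R$ of $R$ in $\overline\Phi=\overline\Phi_1*\dots*\overline\Phi_m$ is sparse, so the $\overline\Phi_i$ embed in $\overline G=\overline\Phi/\nc{\overline R}$. The group $\overline G$ is hyperbolic, because it has a Dehn algorithm, and it acts properly and cocompactly on a CAT$(0)$ cube complex, by a theorem of Martin and Steenbock \cite{MS}. By Agol's theorem \cite{agol} it is virtually special, hence residually finite. In particular $\overline\Phi_1$ embeds in a finite quotient of $\overline G$, which proves the last assertion.

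It remains to show that if $g\notin\Phi_1$, then its image does not lie in $\overline\Phi_1$. If it did, then for some $f\in\overline\Phi_1$ the product $\overline wf$ would be a non-trivial element of $\nc{\overline R}$. All but at most one of the letters in the reduced form of $\overline wf$ make up an initial segment of $\overline w$. So $\overline w$ would contain more than $\frac34|\overline r|-3>\frac12|\overline r|$ consecutive letters of a cyclic permutation $\overline r$ of a word in $\overline R^{\pm1}$. By our choice of quotients, $w$ would contain the corresponding string of letters of $r$, and could be shortened.
\end{proof}

\begin{lemma}\label{words}
Suppose that two of the factors of $\Phi$ are infinite cyclic groups $\<a\>$ and $\<b\>$. Given $g_1,\dots,g_n\in\Phi$ and an integer $e\ge1$, there exist $W_1,\dots,W_n\in\<a^e,b^e\>$ such that cyclically reduced conjugates of $g_1W_1,\dots,g_nW_n$ form a sparse set.
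\end{lemma}

\begin{proof}
Let $c\ge 1$ bound the absolute values of the exponents of $a$ and $b$ in the reduced forms of the $g_i$. Put $W_i=a^{n_{i,1}}b^{n_{i,2}}\cdots a^{n_{i,2l-1}}b^{n_{i,2l}}$, where the $n_{i,j}$ are multiples of $e$ that exceed $2c$ and differ from one another by more than $2c$. When $g_iW_i$ is cyclically reduced, the first and last exponents of $W_i$ change by at most $c$ and the others are unchanged. Thus each letter coming from a $W_i$ occurs exactly once among the cyclic words and their inverses. A string that begins two distinct cyclic permutations contains no such letter, so its length is at most $\max_i|g_i|$. Now take $l$ large.
\end{proof}

\subsection{Dehn filling and special groups}

We need the following form of the Dehn filling theorem of Osin \cite[Theorem 1.1]{osin}; see also Groves and Manning \cite{GM}.

\begin{theorem}\label{dehn}
Let $G$ be hyperbolic relative to a subgroup $\Pi$ and let $g\in G\smallsetminus\{1\}$. There is a finite set $\Sigma\subset\Pi\smallsetminus\{1\}$ such that, for every $N\lhd\Pi$ disjoint from $\Sigma$, the group $\Pi/N$ embeds in $G/\nc N$, the group $G/\nc N$ is hyperbolic relative to $\Pi/N$, and $g\notin\nc N$.
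\end{theorem}

By a \emph{virtually special} group we mean one that has a subgroup of finite index isomorphic to the fundamental group of a compact special cube complex. Such groups are residually finite. We shall use two quotient theorems of Wise \cite[Chapter 12]{wise}. The second is the Malnormal Special Quotient Theorem, for which see also \cite{AGM}.

\begin{theorem}\label{wise}
Let $K$ be a virtually special hyperbolic group.
\begin{enumerate}
\item Given quasiconvex subgroups $H_1,\dots,H_n<K$, there are subgroups of finite index $H_i'<H_i$ such that $K/\nc{H_1',\dots,H_n'}$ is hyperbolic and virtually special.
\item Given an almost malnormal quasiconvex subgroup $F<K$, there is a normal subgroup of finite index $\dot F\lhd F$ such that $K/\nc N$ is virtually special whenever $N\lhd F$ has finite index and lies in $\dot F$.
\end{enumerate}
\end{theorem}

\section{A Rips construction and an element of odd order}

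The goal of this section is the following result.

\begin{proposition}\label{D}
There is a finitely presented, residually finite group $D$ with an element $\g$ such that:
\begin{enumerate}
\item the image of $\g$ in every finite quotient of $D$ has odd order;
\item for each $j\ge1$ there is a finite quotient in which this order is divisible by $5^j$;
\item $\<\g\>$ is separable in $D$.
\end{enumerate}
\end{proposition}

\subsection{The input group $Q$}

Higman's group \cite{hig}
$$J=\<x_1,x_2,x_3,x_4\mid x_{i+1}x_ix_{i+1}^{-1}=x_i^2\ \ (i\in\Z/4)\>$$
has no non-trivial finite quotients. It is acyclic and has a finite classifying space \cite{DV}. The elements $u=x_1$ and $t=x_2$ generate a copy of $S=\<u,t\mid tut^{-1}=u^2\>=U\rtimes\<t\>$, where $U\cong\Z[\frac12]$ is the union of the groups $\<t^{-i}ut^i\>$. Let $J'$ be a second copy of $J$ and define
$$Q=J*_{\<u\>}\big(\<u\>\times J'\big).$$
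Then $Q$ has a finite classifying space, and $\wh Q=1$ because $J$ and $J'$ generate $Q$. As $\<u\>\to\<u\>\times J'$ is an isomorphism on homology, the Mayer--Vietoris sequence gives $H_2(Q,\Z)=0$. Fix $z\in J'\smallsetminus\{1\}$. By the normal form theorem for amalgams,
\begin{equation}\label{cent}
\{x\in J\mid zxz^{-1}=x\}=\<u\>.
\end{equation}

\subsection{A version of the Rips construction that contains $S$}

We adapt the construction of Rips \cite{rips} so that the subgroup $S$ lifts.

\begin{lemma}\label{rips}
There is a finitely presented, residually finite group $H$ containing $S$, and an epimorphism $p:H\to Q$ that has finitely generated kernel and is the identity on $S$. Moreover, $S$ is separable in $H$, and $H$ induces the full profinite topology on $S$.
\end{lemma}

\begin{proof}
Take a finite presentation $Q=\<u,t,Y\mid\mathcal R\>$ and let $\Phi=S*F(Y)*\<a\>*\<b\>$. Let $g_1,\dots,g_n\in\Phi$ be the elements of $\mathcal R$ together with the elements $x^{\epsilon}yx^{-\epsilon}$, for $x\in\{u,t\}\cup Y$, $y\in\{a,b\}$ and $\epsilon=\pm1$. Choose $W_i\in\<a,b\>$ as in Lemma \ref{words} and put $H=\Phi/\nc{g_1W_1,\dots,g_nW_n}$. The image of $\<a,b\>$ is normal in $H$, with quotient $Q$. Lemma \ref{sc} supplies the remaining assertions.
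\end{proof}

\subsection{The fibre product}\label{s:fib}

Let $D<H\times H$ be the fibre product of $p$. It is residually finite, and by Theorem \ref{fibre} it is finitely presented and forms a Grothendieck pair with $H\times H$. Choose $\tilde z\in p^{-1}(z)$ and define
$$\delta:H\to H\times H,\qquad \delta(x)=(x,\tilde zx\tilde z^{-1}).$$
Put $\g=\delta(u)$ and $Z=\delta(U)\cong\Z[\frac12]$.

\begin{lemma}\label{closure}
$Z$ is the closure of $\<\g\>$ in $H\times H$, and $Z\cap D=\<\g\>$.
\end{lemma}

\begin{proof}
$U$ is separable in $S$, since $S/U\cong\Z$, and hence in $H$, by Lemma \ref{rips}. The subgroup $\delta(H)$ is separable because $H$ is residually finite. So $Z=\delta(H)\cap(U\times H)$ is separable.

The element $\g_i=\delta(t^{-i}ut^i)$ is conjugate to its square, so it has odd order in every finite quotient of $H\times H$. In such a quotient it generates the same subgroup as $\g_i^{2^i}=\g$. Thus $Z$ lies in the closure of $\<\g\>$.

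For $x\in U$ we have $\delta(x)\in D$ if and only if $x=zxz^{-1}$ in $Q$. By (\ref{cent}), this happens if and only if $x\in\<u\>$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
Every homomorphism from $D$ to a finite group extends to $H\times H$, where $\g$ is conjugate to $\g^2$. This proves (1). The image of $u$ under the natural map $S\to\Z/5^j\rtimes(\Z/5^j)^\times$ has order $5^j$. So by Lemma \ref{rips} there is a finite quotient of $H$ in which the order of $u$ is divisible by $5^j$, and composing with the first projection $D\to H$ proves (2). Item (3) follows from Lemma \ref{closure}.
\end{proof}

\section{Adjoining cube roots}

Consider the matrix
$$\theta=\begin{pmatrix}2&3\\3&5\end{pmatrix}\in\mathrm{SL}_2(\Z).$$
It satisfies $\theta\equiv-I\pmod 3$. It also satisfies $(\theta-I)^2=5\theta$, so $\theta^5\equiv I\pmod5$, and therefore $\theta^{5^j}\equiv I\pmod{5^j}$ for all $j\ge 1$. For $k\ge0$ let $L_k=3^{-k}\Z^2$ and
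$$B_k=L_k\rtimes_\theta\<\g\>.$$
We write $C=B_0$. This is a subgroup of index $9^k$ in $B_k$.

\begin{lemma}\label{roots}
Let $A$ be a finitely generated group containing $C$. If $\g$ has odd order in every finite quotient of $A$, then $A\hookrightarrow A*_CB_k$ induces an isomorphism of profinite completions.
\end{lemma}

\begin{proof}
Let $T$ be a finite group, and call a homomorphism $\phi:B_i\to T$ \emph{odd} if $\phi(\g)$ has odd order. It suffices to show that each odd homomorphism $C\to T$ extends uniquely to $B_k$.

If $\phi:B_i\to T$ is odd, then $\phi(L_i)/\phi(3L_i)$ is an elementary abelian $3$-group that is inverted by an element of odd order, so it is trivial. Thus the finite abelian group $\phi(L_i)$ has order prime to $3$.

Now let $\phi:C\to T$ be odd. Any extension $\phi'$ to $B_k$ is odd, so $\phi'(L_k)=\phi'(3^kL_k)=\phi(L_0)$. Hence, for $v\in L_k$, the element $\phi'(v)$ must be the unique $3^k$-th root of $\phi(3^kv)$ in $\phi(L_0)$. Conversely, this rule defines a $\g$-equivariant homomorphism on $L_k$ extending $\phi|_{L_0}$, and so it defines an extension of $\phi$.
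\end{proof}

We identify $\g\in C$ with the element $\g\in D$ of Proposition \ref{D} and define
$$E_k=B_k*_{\<\g\>}D.$$
These groups are finitely presented, and $E_k=E_0*_CB_k$.

\begin{proposition}\label{E}
For each $k$, the inclusion $E_0\hookrightarrow E_k$ is a Grothendieck pair.
\end{proposition}

\begin{proof}
In view of Proposition \ref{D}(1) and Lemma \ref{roots}, we need only show that $E_k$ is residually finite.

Suppose that $w\in E_k\smallsetminus\<\g\>$, and write it as an alternating product of elements of $B_k\smallsetminus\<\g\>$ and $D\smallsetminus\<\g\>$. Choose $j$ so that none of the factors from $B_k$ lies in $5^jL_k\rtimes\<\g\>$. By Proposition \ref{D}(2) and (3), there is a finite quotient $\overline D$ of $D$ in which the factors from $D$ lie outside the image of $\<\g\>$ and the order $n$ of $\g$ is divisible by $5^j$. Since $\theta^n\equiv I\pmod{5^j}$, we obtain a homomorphism
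$$E_k\longrightarrow\big((L_k/5^jL_k)\rtimes\Z/n\big)*_{\Z/n}\overline D.$$
The image of $w$ is a reduced word, hence non-trivial, and the target is residually finite. A non-trivial power $\g^i$ survives under the same maps once $5^j>|i|$.
\end{proof}

\section{Fixed points}

Groups of the following kind were used to obtain fixed-point theorems in \cite{ABJLMS}. We need examples that are virtually special.

\begin{proposition}\label{K}
For each $d\ge1$ there is a non-elementary, virtually special hyperbolic group $K$ that has a fixed point whenever it acts by isometries on a complete {\rm CAT(0)} space of dimension at most $d$.
\end{proposition}

\begin{proof}
The affine Coxeter group $W$ of type $\widetilde A_{d+1}$ is virtually $\Z^{d+1}$. It has $d+2$ standard generators, any $d+1$ of which generate a finite group. Let $\mathbb F\to W$ be the corresponding map from the free group on $s_0,\dots,s_{d+1}$, and let $H_i$ be the kernel of its restriction to $\<s_j\mid j\ne i\>$. Each $H_i$ is finitely generated, hence quasiconvex in $\mathbb F$. Theorem \ref{wise}(1) provides a virtually special hyperbolic quotient $K=\mathbb F/\nc{H_0',\dots,H_{d+1}'}$. It is non-elementary because it maps onto $W$.

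Any $d+1$ of the $s_j$ generate a finite subgroup of $K$. So, in any action of $K$ on a complete CAT$(0)$ space, any $d+1$ of the closed convex sets $\mathrm{Fix}(s_j)$ have a common point. If the space has dimension at most $d$, then all $d+2$ of them have a common point, by Helly's theorem for CAT$(0)$ spaces (see \cite{Bmcg}).
\end{proof}

The next result lets us pass any fixed-point property of $K$ to the smaller group of a Grothendieck pair.

\begin{proposition}\label{fill}
Let $K$ be a non-elementary, virtually special hyperbolic group and let $E$ be a finitely presented, residually finite group. Then $E$ embeds in a finitely presented quotient $M$ of $K$ in such a way that $M*_EE'$ is residually finite for every Grothendieck pair $E\hookrightarrow E'$.
\end{proposition}

\begin{proof}
Factoring out the maximal finite normal subgroup of $K$ preserves the hypotheses, so we may assume that this subgroup is trivial. By \cite[Theorem 2.24]{DGO}, $K$ then contains a hyperbolically embedded free subgroup $F=\<a\>*\<b\>$. Such a subgroup of a hyperbolic group is almost malnormal and quasiconvex, and $K$ is hyperbolic relative to it. Take $\dot F\lhd F$ as in Theorem \ref{wise}(2). After shrinking $\dot F$, we may assume that it misses the finite set $\Sigma$ that Theorem \ref{dehn} provides for $(K,F)$ and $g=a$.

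\smallskip
\emph{The group $M$.} Let $e_1,\dots,e_n$ generate $E$. By Lemma \ref{words}, with $e=[F:\dot F]$, there are words $W_i\in\dot F$ for which the $e_iW_i$ give a sparse set in $E*\<a\>*\<b\>$. Put
$$\Pi=(E*\<a\>*\<b\>)/\nc{e_1W_1,\dots,e_nW_n}.$$
This group is finitely presented, contains $E$, and is generated by $a$ and $b$; say $\Pi=F/N$. The map $F\to F/\dot F$ factors through $\Pi$, with $E$ mapping trivially, so $N\le\dot F$.

Define $M=K/\nc N$. It is finitely presented because $N$ is the normal closure in $F$ of a finite set. By Theorem \ref{dehn}, $\Pi$ embeds in $M$, and $M$ is hyperbolic relative to $\Pi$.

\smallskip
\emph{Residual finiteness.} Let $E\hookrightarrow E'$ be a Grothendieck pair. The group
$$\Pi'=\Pi*_EE'=(E'*\<a\>*\<b\>)/\nc{e_1W_1,\dots,e_nW_n}$$
is residually finite, by Lemma \ref{sc}. Let $P=M*_EE'=M*_\Pi\Pi'$. Amalgamating a finitely generated group along a peripheral subgroup simply enlarges that peripheral subgroup \cite[Theorem 0.1(2)]{dah}, so $P$ is hyperbolic relative to $\Pi'$.

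Let $g\in P\smallsetminus\{1\}$. By Theorem \ref{dehn} and the residual finiteness of $\Pi'$, there is a normal subgroup of finite index $N'\lhd\Pi'$ with $g\notin\nc{N'}$. We may suppose that $N'$ lies in the kernel of the map $\Pi'\to F/\dot F$ that kills $E'$.

The groups $E$ and $E'$ have the same image in $\Pi'/N'$, because they form a Grothendieck pair. So $\Pi\to\Pi'/N'$ is onto. As $P/\nc{N'}$ is the pushout of $M\leftarrow\Pi\to\Pi'/N'$, it follows that
$$P/\nc{N'}\ \cong\ M/\nc{N'\cap\Pi}\ \cong\ K/\nc{N''},$$
where $N''$ is the preimage of $N'\cap\Pi$ in $F$. This preimage is normal of finite index in $F$ and lies in $\dot F$. Therefore $P/\nc{N'}$ is virtually special, and $g$ survives in one of its finite quotients.
\end{proof}

\section{Proof of Theorem \ref{A}}

Apply Proposition \ref{fill} to the group $K$ of Proposition \ref{K} and to $E=E_0$. The resulting group $M$ is finitely presented, and it satisfies (2) because it is a quotient of $K$. Define
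$$P_k=M*_{E_0}E_k=M*_CB_k.$$
The amalgam is non-trivial for $k\ge1$, since $[B_k:C]=9^k$ and $C\ne E_0\le M$. This gives (3).

Each $P_k$ is finitely presented, and it is residually finite by Propositions \ref{E} and \ref{fill}; hence so is $M$. The inclusions $B_k<B_{k+1}$ induce inclusions $P_k<P_{k+1}$, by the normal form theorem. Since $\g\in D<M$, Proposition \ref{D}(1) and Lemma \ref{roots} show that each map $\wh M\to\wh P_k$ is an isomorphism. This gives (1).

Finally, suppose that $\psi:P_k\to P_l$ is an isomorphism, with $k,l\ge1$, and let $P_k$ act on the Bass--Serre tree of $P_l$ via $\psi$. By (2), $M$ fixes a vertex $v$. Then $B_k$ has a finite orbit, so it fixes a vertex $v'$. The vertices $v$ and $v'$ are distinct, as the action has no global fixed point. The stabiliser of $v$ is a conjugate of $M<P_l$, because $M$ is not polycyclic.

The translates of the segment $[v,v']$ form a connected invariant subgraph, so by minimality they cover the tree. The subgroup $\psi(C)$ fixes this segment. Consider a vertex $y\in[v,v']$ adjacent to $v$; its stabiliser $B$ is a conjugate of $B_l$. The group $\psi(C)$ lies in an edge group of index $9^l$ in $B$, and it has finite index in $B$ because both groups are polycyclic of Hirsch length $3$. Thus $\psi^{-1}(B)$ contains $C$ with finite index at least $9^l$.

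It follows that $\psi^{-1}(B)$ fixes a vertex of the Bass--Serre tree of $P_k$. This vertex cannot have stabiliser conjugate to $M$: otherwise $B$ would lie in a conjugate of $\psi(M)$, so it would fix a translate of $v$ as well as $y$, and hence an edge at $y$. So $\psi^{-1}(B)$ lies in a conjugate $B'$ of $B_k$. Now $\psi(B')$ fixes a vertex, and $y$ is the only vertex fixed by $B$, so $\psi(B')=B$. We have shown that $\psi$ carries a conjugate of $B_k$ onto a conjugate of $B_l$, and carries each conjugate of $M$ into a conjugate of $M$. Some conjugate of $M$ meets $B'$ in a subgroup of index $9^k$, whereas every conjugate of $M<P_l$ meets $B$ in a subgroup of an edge group at $y$, which has index $9^l$. Hence $k\ge l$, and by symmetry $k=l$. No $P_k$ is isomorphic to $M$, since $M$ has property FA. \qed

\section{Nilpotent and cyclic edge groups}

The proof of Theorem \ref{A} depends on the action of $\g$ on $L_k/L_0$. The next lemma shows that nothing of this kind can happen when the edge group is virtually nilpotent.

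\begin{lemma}\label{nilp}
If a finitely generated, residually finite group $G$ splits non-trivially over a finitely generated virtually nilpotent subgroup, then $G$ maps onto an infinite virtually free group.
\end{lemma}

\begin{proof}
An HNN extension maps onto $\Z$, so suppose that $G=A_1*_{C'}A_2$ with $A_i\ne C'$. The $A_i$ are finitely generated, as $G$ and $C'$ are. The closure $\overline{C'}$ of $C'$ in $\wh G$ has an open nilpotent subgroup. So we can choose a finite continuous quotient $\pi$ of $\wh G$ such that $\overline{C'}\cap\ker\pi$ is nilpotent, and such that $\pi(A_i)\ne\pi(C')$ whenever $A_i\not\le\overline{C'}$.

We claim that each $A_i$ has a normal subgroup $K_i$ of finite index with
$$K_i\cap C'=C'\cap\ker\pi\qquad\text{and}\qquad C'K_i\ne A_i.$$
Let $N_i=A_i\cap\ker\pi$. If $A_i\not\le\overline{C'}$, we take $K_i=N_i$. Otherwise $N_i$ is a finitely generated nilpotent group and $A_i=C'N_i$, so $N_i\cap C'\ne N_i$. A proper subgroup of a nilpotent group cannot map onto the abelianisation. Hence there is a prime $q$ for which
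$$K_i=(N_i\cap C')\,[N_i,N_i]\,N_i^{\,q}$$
is a proper subgroup of finite index in $N_i$. It is normalised by $N_i$ and by $C'$, so it is normal in $A_i$. We have $K_i\cap C'=N_i\cap C'$ and $C'K_i\cap N_i=K_i\ne N_i$, which proves the claim.

Thus $G$ maps onto $(A_1/K_1)*_{\pi(C')}(A_2/K_2)$, which is a non-trivial amalgam of finite groups.
\end{proof}

The argument in the second half of the following proof is a standard consequence of Grothendieck's work; compare the treatment of free groups by Jaikin-Zapirain and Lubotzky \cite{JL}.

\begin{lemma}\label{vfree}
The two groups in a Grothendieck pair $G_1\hookrightarrow G_2$ have the same virtually free quotients.
\end{lemma}

\begin{proof}
By M.~Hall's theorem, a finitely generated virtually free group has no proper subgroup that is finitely generated and dense. So every epimorphism from $G_2$ to a virtually free group remains onto when restricted to $G_1$.

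Conversely, let $G_1\to V$ be an epimorphism with $V$ virtually free. It extends to a homomorphism $f:G_2\to\wh G_2\cong\wh G_1\to\wh V$, and we must show that $f(G_2)=V$. Let $V_0\lhd V$ be free of finite index, and let $G_i^0$ be the kernel of the induced map $G_i\to V/V_0$. Then $G_1^0\hookrightarrow G_2^0$ is a Grothendieck pair, and $G_2=G_1G_2^0$.

Embed $V_0$ in $\mathrm{GL}_2(\Z)$. Grothendieck \cite[Th\'eor\`eme 1.2]{groth} proved that, for such a pair, every representation of the smaller group on a finitely generated $\Z$-module extends to the larger group. So $G_1^0\to V_0$ extends to $\rho:G_2^0\to\mathrm{GL}_2(\Z)$. The image of $\rho$ is virtually free, so it equals $V_0$, by the first paragraph. The homomorphisms $\rho$ and $f$ from $G_2^0$ to $\wh V_0$ agree on the dense subgroup $G_1^0$, so they are equal. Hence $f(G_2)=f(G_1)f(G_2^0)=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
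Combine Lemmas \ref{nilp} and \ref{vfree}, and recall that an infinite, finitely generated, virtually free group acts on a tree without a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In the notation of Section \ref{s:fib}, consider the doubles
$$G_1=D*_{\<\g\>}D\qquad\text{and}\qquad G_2=(H\times H)*_Z(H\times H).$$
The first is finitely presented and splits non-trivially over $\Z$. Since $Z\cap D=\<\g\>$, the natural map $G_1\to G_2$ preserves reduced words and is injective. Since $Z$ is separable, each reduced word in $G_2$ remains reduced in the double of some finite quotient of $H\times H$. So $G_2$ is residually finite.

Let $T$ be a finite group. A homomorphism $G_1\to T$ is a pair of homomorphisms $D\to T$ that agree on $\g$. Each of these extends uniquely to $H\times H$, and the two extensions agree on the closure of $\<\g\>$, which is $Z$. Thus $\Hom(G_2,T)\to\Hom(G_1,T)$ is bijective, and $G_1\hookrightarrow G_2$ is a Grothendieck pair.

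Now let $G_2$ act on a tree without inversions and with slender edge stabilisers. Note that $H$ contains a non-abelian free group, because $Q$ does. Consider one of the two copies of $H\times H$. If an element of $H\times1$ were hyperbolic, then $1\times H$ would act by translations on its axis, and $1\times[H,H]$ would fix an edge, which is impossible. As $H\times1$ is finitely generated, it therefore fixes a vertex. It fixes no edge, so this vertex is unique and is fixed by the whole of $H\times H$.

If the two copies of $H\times H$ fixed different vertices, then $Z\cong\Z[\frac12]$ would fix an edge. This is impossible because $Z$ is not finitely generated. So $G_2$ has a global fixed point.
\end{proof}

\end{document}
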